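\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\U{\operatorname{U}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}
\def\wt{\operatorname{wt}}
\def\sgn{\operatorname{sgn}}
\def\cusp{{\rm cusp}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\o{\mathfrak{o}}
\def\G{{\bf G}}
\def\<{\langle}
\def\>{\rangle}

\title{Symmetric and exterior squares in the Fourier--Jacobi branching law for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

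\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible representation of a $p$-adic unitary group and $\omega$ a Weil representation. An invariant linear form on $\pi\otimes\pi\otimes\omega$ is either symmetric or skew-symmetric in its first two variables. We show that a twisted exterior square root number decides between the two cases, in every rank and every residual characteristic. This refines the local Gan--Gross--Prasad conjecture, and it is a higher rank analogue of a theorem of Prasad on trilinear forms. We also construct cusp forms with a prescribed supercuspidal component whose twisted symmetric and exterior square $L$-functions are both non-zero at the center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $E/F$ be a quadratic extension of non-archimedean local fields of characteristic zero, with quadratic character $\eta$. Fix a non-trivial additive character $\psi$ of $F$ and a character $\mu$ of $E^\times$ extending $\eta$. Let $W$ be a skew-Hermitian space of dimension $n$ over $E$, and $\omega=\omega_{W,\psi,\mu}$ the Weil representation of $G=\U(W)$. For an irreducible admissible representation $\pi$ of $G$, the space
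\[
\Hom_G(\pi\otimes\pi\otimes\omega,\C)
\]
has dimension at most one by \cite{Sun}. We call $\pi$ \emph{distinguished} if this space contains a non-zero element $\ell$. In that case there is a sign $\sgn(\pi)$ such that
\[
\ell(v',v,\Phi)=\sgn(\pi)\,\ell(v,v',\Phi).
\]
Thus $\ell$ is a form on $\Sym^2\pi\otimes\omega$ if $\sgn(\pi)=1$, and on $\wedge^2\pi\otimes\omega$ otherwise. The Gan--Gross--Prasad conjecture \cite{GGP}, proved in this case by Gan and Ichino \cite{GI}, identifies the distinguished member of a generic $L$-packet. It makes no prediction about $\sgn(\pi)$, and our purpose is to compute this sign.

Denote by $\zeta_\pi$ the central character of $\pi$ and by $M_\pi$ its $L$-parameter, an $n$-dimensional conjugate self-dual representation of $W_E'=W_E\times\SL_2(\C)$ of sign $(-1)^{n-1}$. If $\pi$ has supercuspidal support $(\tau_1,\dots,\tau_r;\pi_0)$ and $\phi_i$ is the $L$-parameter of $\tau_i$, put
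\[
M_\pi^\cusp=\bigoplus_{i=1}^r(\phi_i\oplus\phi_i^*)\oplus M_{\pi_0},
\]
where $\phi^*$ is the conjugate dual of $\phi$. For a representation $N$ of $W_E'$ and an $n$-dimensional $L$-parameter $M$, put
\begin{equation}\label{E:def}
\epsilon(N)=\varepsilon\bigl(1/2,\Ind_{W_E'}^{W_F'}N,\psi\bigr),\qquad
{\rm w}(M)=\det M(\delta)^{n-1}\,\epsilon(\wedge^2M\otimes\mu).
\end{equation}
Here $\delta\in E^\times$ has trace zero, so that $\det M_\pi(\delta)=\zeta_\pi(-1)$. Since $\wedge^2M\otimes\mu$ is conjugate symplectic, ${\rm w}(M)$ is a sign which does not depend on $\psi$. Finally, let $e(G)$ be $1$ if $G$ is quasi-split and $-1$ otherwise.

\begin{thm}\label{T:1}
For every distinguished representation $\pi$ we have $\sgn(\pi)=e(G)\,{\rm w}(M_\pi^\cusp)$. If $M_\pi$ is generic, for instance if $\pi$ is tempered, then
\begin{equation}\label{E:main}
\sgn(\pi)=e(G)\,\zeta_\pi(-1)^{n-1}\,\epsilon(\wedge^2M_\pi\otimes\mu).
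\end{equation}
\end{thm}

\begin{rmk}
For $\GL_2$ and its inner form, Prasad \cite{Pra96}, \cite{Pra07} expressed the symmetry of the trilinear form on $\pi_1\otimes\pi_1\otimes\pi_2$ by root numbers. The case $n=2$ of Theorem \ref{T:1} corresponds to a dihedral $\pi_2$. The general problem of reading off from the $L$-parameter the action of a normalizer on a line of invariant forms is posed by Anandavardhanan, Lu, Matringe, S\'echerre and Yang \cite{ALMSY}. They solve it for linear periods, extending a result of Lapid and Mao \cite{LM}. Theorem \ref{T:1} solves its analogue for Fourier--Jacobi periods and the group $(G\times G)\rtimes\Z/2\Z$. We know of no earlier result for $n\geq3$.
\end{rmk}

\begin{corollary}\label{C:1}
Let $M$ be a generic $L$-parameter of dimension $n$, and $\pi$ the unique distinguished member of its Vogan $L$-packet. Then
\[
\sgn(\pi)=\begin{cases}
\epsilon(\wedge^2M\otimes\mu)&\mbox{ if $n$ is odd},\\
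\det M(\delta)\,\epsilon(\Sym^2M\otimes\mu)&\mbox{ if $n$ is even}.
\end{cases}
\]
\end{corollary}

The supercuspidal case of Theorem \ref{T:1} rests on the following global result.

\begin{thm}\label{T:2}
Let $n\geq2$ and let $\pi$ be distinguished and supercuspidal. There exist a quadratic extension $K/k$ of totally imaginary number fields, a unitary group $\G$ for $K/k$, a Weil representation $\bm\omega$ of $\G(\A)$ with splitting character $\bm\mu$, and a cuspidal automorphic representation $\Pi$ of $\G(\A)$, which localize at some place $u$ to $E/F$, $G$, $\omega$, $\mu$ and $\pi$, and which have the following properties.
\begin{enumerate}
\item The period $\int_{\G(k)\backslash\G(\A)}\varphi(x)\varphi'(x)\theta(x,\Phi)\,dx$ is non-zero for some $\varphi,\varphi'\in\Pi$ and $\Phi\in\bm\omega$.
\item The base change $\Sigma$ of $\Pi$ to $\GL_n(\A_K)$ is cuspidal, and the complete $L$-functions $L(s,\Sigma,\wedge^2\otimes\bm\mu)$ and $L(s,\Sigma,\Sym^2\otimes\bm\mu)$ are holomorphic and non-zero at $s=1/2$.
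\item If $v\neq u$ does not split in $K$, then either $\Pi_v$ is not supercuspidal, or $n=2$ and $\Pi_v$ is a character as in Lemma \ref{L:example}.
\end{enumerate}
\end{thm}

Throughout we use the local Langlands correspondence and the endoscopic classification for unitary groups \cite{Mok}, \cite{KMSW}. Like \cite{GI}, we inherit the hypotheses of those works, which \cite{AGIKMS} reduces to the twisted weighted fundamental lemma. We do not treat the extension $\C/\mathbb R$ or fields of positive characteristic.

\subsection{An outline of the proof}
We first reduce Theorem \ref{T:1} to supercuspidal representations. Write $\pi$ as a quotient of $\tau\rt\pi_0$, with $\tau$ supercuspidal of largest possible exponent. Then only the open and the closed orbit on pairs of isotropic subspaces can carry $\ell$. Both give the same value for $\sgn(\pi)/\sgn(\pi_0)$, which is essentially a Rankin--Selberg root number.

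For supercuspidal $\pi$ we follow the strategy of Prasad \cite{Pra07}. A non-zero global period is symmetric, so the local signs have product $1$. A non-zero central value gives the same for the local root numbers. The difficulty lies in Theorem \ref{T:2}. For trilinear forms one can fix $\pi_1$ and vary $\pi_2$, whereas our third variable must remain a theta series. We therefore vary both copies of $\Pi$ at once, by means of the distribution
\[
J(f,\Phi)=\int_{\G(k)\backslash\G(\A)}K_f(x,cxc^{-1})\,\theta(x,\Phi)\,dx.
\]
Here $K_f$ is the automorphic kernel and $c$ is an anti-unitary map. This is a twisted analogue of the distribution of Jacquet and Zagier \cite{JZ}. To make $J$ non-zero while controlling all non-split places, we choose the characteristic polynomial of a twisted conjugacy class first, and the field $K$ afterwards. The terms which survive in $J$ are then values of linearly independent theta lifts from $\U(1)$ to $\U(2)$.

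\subsection{Notation}
A bar denotes the non-trivial automorphism of $E/F$. We put $\psi_E=\psi\circ\tr_{E/F}$ and $\lambda=\varepsilon(1/2,\eta,\psi)$, with the conventions of \cite{Tate}. Thus $\lambda^2=\eta(-1)$ and $\epsilon(N)=\lambda^{\dim N}\varepsilon(1/2,N,\psi_E)$. The irreducible $j$-dimensional representation of $\SL_2(\C)$ is $S_j$, and $S_0=0$.

For a representation $\tau$ of $\GL_a(E)$, put $\tau^*(g)=\tau({}^t\bar g^{-1})$. If $\tau$ is supercuspidal, $\wt(\tau)$ is the real number for which $\tau|\det|_E^{-\wt(\tau)}$ is unitary. For an isotropic subspace $X\subset W$, let $P_X$ be its stabilizer and $N_X$ the unipotent radical of $P_X$. Normalized induction from $P_X$ is written $\tau\rtimes\pi_0$.

\section{Signs via the $L$-parameters}\label{S:parameters}

Let $N$ be a bounded conjugate self-dual representation of $W_E'$, and $b(N)$ the length of the $\SL_2(\C)$-module $N^{W_E}$. If $\SL_2(\C)$ acts trivially on $N$, then the Frobenius eigenvalues on its inertia invariants are stable under inversion. Hence \cite[(4.1.6)]{Tate} gives
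\begin{equation}\label{E:monodromy}
\epsilon(N\boxtimes S_j)=\epsilon(N)^j(-1)^{(j-1)b(N)}.
\end{equation}
Consequently, for bounded conjugate self-dual $N$ and $N'$ with the same restriction to $W_E$,
\begin{equation}\label{E:b}
\varepsilon(1/2,N,\psi')=(-1)^{b(N)-b(N')}\varepsilon(1/2,N',\psi')
\end{equation}
for every non-trivial character $\psi'$ of $E$. For any representation $\phi$ of $W_E'$, define
\[
{\rm c}(\phi)=\det\phi(-1)^{\dim\phi}\,\epsilon(\phi\otimes\phi^*\otimes\mu).
\]
We write ${\rm c}(\tau)={\rm c}(\phi)$ if $\phi$ is the $L$-parameter of $\tau$.

\begin{lemma}\label{L:mult}
We have ${\rm w}(\phi\oplus M_0\oplus\phi^*)={\rm c}(\phi){\rm w}(M_0)$. If an irreducible representation $\tau$ of $\GL_a(E)$ has supercuspidal support $(\tau_1,\dots,\tau_r)$, then ${\rm c}(\tau)=\prod_i{\rm c}(\tau_i)$.
\end{lemma}

\begin{proof}
Let $M=\phi\oplus M_0\oplus\phi^*$, $a=\dim\phi$ and $n=\dim M$. With $R=(\wedge^2\phi\oplus(\phi\otimes M_0))\otimes\mu$, we have
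\[
\wedge^2M\otimes\mu=(\wedge^2M_0\otimes\mu)\oplus(\phi\otimes\phi^*\otimes\mu)\oplus R\oplus R^*.
\]
Since $\det M_0$ is trivial on $F^\times$,
\[
\epsilon(R\oplus R^*)=\det R(-1)\,\eta(-1)^{\dim R}=\det\phi(-1)^{a-1+n}.
\]
Also $\det M(\delta)=\det\phi(-1)\det M_0(\delta)$. This gives the first assertion, which shows in turn that ${\rm c}$ is multiplicative in direct sums. Clearly ${\rm c}(\phi|\ |_E^s)={\rm c}(\phi)$. For an irreducible representation $\rho$ of $W_E$, we obtain ${\rm c}(\rho\boxtimes S_j)={\rm c}(\rho)^{j^2}={\rm c}(\rho)^j$ from (\ref{E:monodromy}), because all summands of $S_j\otimes S_j$ have odd dimension. The second assertion follows.
\end{proof}

Write $\pi(M,\chi)$ for the member of the Vogan $L$-packet of $M$ attached to a character $\chi$ of the component group. We need two known results.
\begin{itemize}
\item[(GP)] (\cite[Theorem 1.3 and \S\,9]{GI}) There is a non-trivial character $\psi_0$ of $E/F$, depending only on $\psi$ and on the Whittaker data chosen for the parity of $n$, with the following property. For generic $M$, the representation $\pi(M,\chi)$ is distinguished if and only if $\chi=\chi_M$, where
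\[
\chi_M(B)=\varepsilon(1/2,B\otimes M\otimes\mu,\psi_0).
\]
\item[(M)] (\cite{Moe}, see also \cite[\S\,5]{AG}) Let $M$ be discrete, and put $\chi(\rho\boxtimes S_0)=1$. Call a summand $\rho\boxtimes S_{j+1}$ of $M$ with $j\geq1$ \emph{removable} if either $\rho\boxtimes S_{j-1}\not\subset M$ or $\chi(\rho\boxtimes S_{j-1})=\chi(\rho\boxtimes S_{j+1})$. If no summand is removable, then $\pi(M,\chi)$ is supercuspidal. If $\rho\boxtimes S_{j+1}$ is removable, then $\pi(M,\chi)$ has the same supercuspidal support as $\rho|\ |_E^{j/2}\rtimes\pi(M',\chi')$. Here $(M',\chi')$ is obtained by replacing this summand with $\rho\boxtimes S_{j-1}$ and keeping all values of $\chi$.
\end{itemize}

\begin{prop}\label{P:generic}
If $\pi$ is distinguished and $M_\pi$ is generic, then ${\rm w}(M_\pi)={\rm w}(M_\pi^\cusp)$.
\end{prop}

\begin{proof}
We use induction on $n$. Put $M=M_\pi$. If $M$ is not discrete, write $M=\phi\oplus M_0\oplus\phi^*$ with $M_0$ discrete. Then $\chi_M$ restricts to $\chi_{M_0}$, since $\varepsilon(1/2,R\oplus R^*,\psi_0)=1$ for all $R$. So $\pi$ is a subquotient of $\tau\rtimes\pi(M_0,\chi_{M_0})$, where $\tau$ has parameter $\phi$, and we conclude by Lemma \ref{L:mult}.

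Assume $M$ is discrete. For an irreducible conjugate self-dual representation $\rho$ of $W_E$, put $\rho^\sharp=\rho^\vee\otimes\mu^{-1}$. It has the opposite sign, so $\rho^\sharp\not\simeq\rho$. The length of $S_i\otimes S_l$ is $\min\{i,l\}$, and $\min\{j+1,l\}-\min\{j-1,l\}$ is odd exactly when $l=j$. Comparing $\rho\boxtimes S_{j+1}$ with $(\rho\boxtimes S_{j-1})\oplus\rho\oplus\rho$ by (\ref{E:b}), we find
\begin{equation}\label{E:jump}
\frac{\varepsilon(1/2,(\rho\boxtimes S_{j+1})\otimes B\otimes\mu,\psi_0)}{\varepsilon(1/2,(\rho\boxtimes S_{j-1})\otimes B\otimes\mu,\psi_0)}=(-1)^{[B:\,\rho^\sharp\boxtimes S_j]}
\end{equation}
for $j\geq1$ and every bounded conjugate self-dual $B$.

Suppose that $\rho^\sharp\boxtimes S_j\subset M$ whenever $\rho\boxtimes S_{j+1}\subset M$ and $j\geq1$. Applying this twice gives $\rho\boxtimes S_{j-1}\subset M$, and (\ref{E:jump}) shows that no summand is removable. Thus $\pi$ is supercuspidal and $M=M_\pi^\cusp$.

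Otherwise choose $\rho\boxtimes S_{j+1}\subset M$ with $j\geq1$ and $\rho^\sharp\boxtimes S_j\not\subset M$. By (\ref{E:jump}), this summand is removable and $\chi'=\chi_{M'}$. Put $M''=\rho\oplus M'\oplus\rho$. The induction hypothesis and Lemma \ref{L:mult} give ${\rm w}(M_\pi^\cusp)={\rm w}(M'')$. Now $M$ and $M''$ agree on $W_E$. As $\rho^\sharp\not\simeq\rho$, the same count of lengths gives
\[
b(\wedge^2M\otimes\mu)-b(\wedge^2M''\otimes\mu)\equiv[M:\rho^\sharp\boxtimes S_j]=0\pmod 2.
\]
Hence ${\rm w}(M)={\rm w}(M'')$ by (\ref{E:b}).
\end{proof}

\section{Signs via the invariant forms}\label{S:forms}

\subsection{Parabolic induction}
Write $W=X\oplus W_0\oplus X^*$, with $X$ and $X^*$ isotropic of dimension $a$. Let $\omega_0$ be the Weil representation of $\U(W_0)$. With suitable bases, and after rescaling $\psi$, the mixed model of $\omega$ on $\mathcal S(E^a)\otimes\omega_0$ is given by (cf.\,\cite{Kud}, \cite[\S\,1]{JL})
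\begin{equation}\label{E:mixed}
\begin{split}
\omega(g)\Phi(x)&=\mu(\det g)|\det g|_E^{1/2}\Phi(xg),\\
\omega(n(B))\Phi(x)&=\psi(xB\,{}^t\bar x)\Phi(x),\\
\omega(w)\Phi(x)&=\lambda^a\widehat\Phi(\bar x),\qquad \widehat\Phi(x)=\int_{E^a}\Phi(y)\psi_E(x\,{}^ty)\,dy.
\end{split}
\end{equation}
Here $g\in\GL(X)$, and the $n(B)$ with $B$ Hermitian form the center of $N_X$. The element $w$ fixes $W_0$, exchanges $X$ and $X^*$, and has square $-1\in\GL(X)$. Evaluation at $0$ identifies the coinvariants of the center of $N_X$ with the full Jacquet module
\begin{equation}\label{E:Jacquet}
\omega_{N_X}=\mu|\det|_E^{1/2}\boxtimes\omega_0.
\end{equation}

\begin{prop}\label{P:induction}
Let $\pi$ be distinguished and not supercuspidal. Write $\pi$ as a quotient of $\tau\rtimes\pi_0$, with $\tau$ supercuspidal, $\pi_0$ irreducible, and $\wt(\tau)$ as large as possible. Then $\pi_0$ is distinguished and $\sgn(\pi)={\rm c}(\tau)\sgn(\pi_0)$.
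\end{prop}

\begin{proof}
Put $\sigma=\tau\boxtimes\pi_0$, with $\tau$ a representation of $\GL_a(E)$, and pull $\ell$ back to $(\tau\rtimes\pi_0)^{\otimes2}\otimes\omega$. This module is filtered by the $G$-orbits on pairs $(X,X')$ of isotropic subspaces of dimension $a$. An orbit is determined by the dimensions of $X\cap X'$ and $X\cap X'^\perp$, so it is stable under exchanging $X$ and $X'$. Choose an orbit which is open in the support of $\ell$. Then $\ell$ induces a non-zero form of sign $\sgn(\pi)$ on the corresponding graded piece. By Frobenius reciprocity we get a non-zero element
\[
\kappa\in\Hom_H\bigl(\delta_{P_X}^{1/2}\sigma\otimes\delta_{P_{X'}}^{1/2}\sigma\otimes\omega,\ \delta_H\bigr),\qquad H=P_X\cap P_{X'}.
\]
There are four cases. We show that the first two cannot occur.

\emph{Case 1: $Z=X\cap X'$ is neither $0$ nor $X$.} The group $N_Z$ lies in $H$, and its center acts trivially on both copies of $\sigma$. By (\ref{E:Jacquet}), $\kappa$ factors through $\omega_{N_Z}$. Moreover $N_Z$ acts trivially on $X^\perp/X$ and $X'^\perp/X'$, and it maps onto $\Hom(X/Z,Z)\times\Hom(X'/Z,Z)$. Hence $\kappa$ factors through a proper Jacquet module of $\tau$, which is zero.

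\emph{Case 2: $X\cap X'=0$ and $J=X\cap X'^\perp\neq0$.} Put $J'=X'\cap X^\perp$. For $x\in J$ and $y\in X'$, define $u(x,y)\in N_J\cap N_{X'}\cap H$ by
\[
u(x,y)v=v+\<v,y\>x+\<v,x\>y.
\]
The $u(x,y)$ with $y\in J'$ generate a group $Z_0\subset N_X\cap N_{X'}$. In the mixed model for $J\oplus J'$, passing to $Z_0$-coinvariants amounts to restricting functions to the union of the two coordinate subspaces. Thus $\omega_{Z_0}$ embeds in $\omega_{N_J}\oplus\omega_{N_{J'}}$. By symmetry, we may assume that there is a non-zero $\kappa$ with $\omega$ replaced by an $H$-submodule of $\omega_{N_J}$.

If $J\neq X$, then the $u(x,y)$ act trivially on this submodule, on the second copy of $\sigma$, and on $X^\perp/X$. Their images generate $\Hom(X/J,J)\subset\GL(X)$. This contradicts the supercuspidality of $\tau$.

If $J=X$, restrict $\kappa$ to the product of $\GL(X)$ and the unipotent radical of the stabilizer of $X$ in $\U(X'^\perp/X')$. On $\GL(X)$ the modulus characters cancel, since $(n-a)/2+(n-3a)/2=n-2a$. By (\ref{E:Jacquet}), the normalized Jacquet module of $\pi_0$ therefore has an irreducible quotient $\tau_1\boxtimes\pi_1$ with $\tau_1=\tau^\vee\mu^{-1}|\det|_E^{-1/2}$. Taking contragredients and applying the involution of \cite[Chapitre 4]{MVW}, we see that $\pi_0$ is a quotient of $\tau_1^*\rtimes\pi_1$. Since $\wt(\tau_1^*)=\wt(\tau)+1/2$, we have $\tau\times\tau_1^*\simeq\tau_1^*\times\tau$. So $\pi$ is a quotient of $\tau_1^*\rtimes\pi_2$ for some irreducible $\pi_2$. This contradicts the choice of $\tau$.

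\emph{Case 3: $X'=X^*$.} Here $H=\GL(X)\times\U(W_0)$. The space of $\GL_a(E)$-invariant forms on $\tau\otimes\tau^*\otimes\mathcal S(E^a)$ is a line. Indeed, the central characters exclude a form supported at $0$, and the mirabolic subgroup has a unique invariant pairing on two supercuspidal representations. Let $v\mapsto W_v$ be the $\psi_E$-Whittaker model of $\tau$. Put $\widetilde W(g)=W(w_a\,{}^tg^{-1})$, where $w_a$ is the anti-diagonal permutation matrix. The line is spanned by the convergent Rankin--Selberg integral
\[
\kappa_1(v,v',\Phi)=\int_{N_a\backslash\GL_a(E)}W_v(g)\widetilde W_{v'}(\bar g)\Phi((0,\dots,0,1)g)\mu(\det g)|\det g|_E^{1/2}\,dg.
\]
Hence $\kappa=\kappa_1\otimes\ell_0$ with $\ell_0\in\Hom_{\U(W_0)}(\pi_0\otimes\pi_0\otimes\omega_0,\C)$, and $\pi_0$ is distinguished. On the graded piece, $\ell$ is given by
\[
\int_{H\backslash G}\kappa(f(g),f'(wg),\omega(g)\Phi)\,dg.
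\]
The substitution $g\mapsto wg$ shows that exchanging $f$ and $f'$ replaces $\kappa(v,v',\Phi)$ by $\zeta_\tau(-1)\kappa(v',v,\omega(w)\Phi)$. By (\ref{E:mixed}), the substitution $g\mapsto\bar g$, and the functional equation \cite[Theorem 2.7]{JPSS},
\[
\kappa_1(v',v,\omega(w)\Phi)=\lambda^a\mu(\det w_a)\zeta_\tau(-1)^{a-1}\gamma(1/2,\tau\mu\times\tau^*,\psi_E)\,\kappa_1(v,v',\Phi).
\]
We have $\mu(\det w_a)=\lambda^{a(a-1)}$. By conjugate self-duality the $\gamma$-factor equals the $\varepsilon$-factor. Therefore $\sgn(\pi)={\rm c}(\tau)\sgn(\pi_0)$.

\emph{Case 4: $X'=X$.} By (\ref{E:Jacquet}) we have $\kappa=\kappa_1\otimes\ell_0$, with $\ell_0$ as before and $\kappa_1$ an invariant form on $\tau\otimes\tau\otimes\mu|\det|_E^{1/2}$. Uniqueness of the mirabolic pairing gives, up to a scalar,
\[
\kappa_1(v,v')=\int_{N_{a-1}\backslash\GL_{a-1}(E)}W_v(g)W_{v'}(d_ag)\mu(\det g)|\det g|_E^{1/2}\,dg,\qquad d_a={\rm diag}(\dots,1,-1,1).
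\]
So $\kappa_1$ has sign $\mu(\det d_a)=\eta(-1)^{a(a-1)/2}$. We must check that this is ${\rm c}(\tau)$. Let $\phi$ be the parameter of $\tau|\det|_E^{1/4}$, so that $\phi^\vee\simeq\phi\otimes\mu$, and let ${\rm As}\,\phi$ be its tensor induction to $W_F$. Then $\phi\otimes\phi^*\otimes\mu$ is the restriction of ${\rm As}\,\phi$ to $W_E$, and $({\rm As}\,\phi)^\vee\simeq{\rm As}\,\phi\otimes\eta$. It follows that
\[
\epsilon(\phi\otimes\phi^*\otimes\mu)=\det({\rm As}\,\phi)(-1)=\zeta_\tau(-1)^a\eta(-1)^{a(a-1)/2},
\]
as required.
\end{proof}

\subsection{Two explicit cases}
Our definitions make sense for $E=F\times F$, where we also allow $F=\C$. Then $G=\GL_n(F)$, $e(G)=1$ and $\mu=(\mu_1,\mu_1^{-1})$. Multiplicity one holds by \cite{Sun} and \cite{SZ12}.

\begin{lemma}\label{L:split}
Formula (\ref{E:main}) holds if $E=F\times F$ and $\pi$ is generic.
\end{lemma}

\begin{proof}
The form $\ell$ is the leading Laurent coefficient at $s=1/2$ of
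\[
\int_{N_n\backslash\GL_n(F)}W_v(g)W_{v'}(d_ng)\Phi((0,\dots,0,1)g)\mu_1(\det g)|\det g|_F^s\,dg
\]
(see \cite{JPSS}, \cite{Jac}). The substitution $g\mapsto d_ng$ gives $\sgn(\pi)=\mu_1(-1)^{n(n-1)/2}$. If $\phi$ is the parameter of $\pi$ as a representation of $\GL_n(F)$, then
\[
\epsilon(\wedge^2M_\pi\otimes\mu)=\det(\wedge^2\phi\otimes\mu_1)(-1)=\zeta_\pi(-1)^{n-1}\mu_1(-1)^{n(n-1)/2}.\qedhere
\]
\end{proof}

We call the data \emph{unramified} if the residue field of $F$ has odd order $q$, the algebra $E$ and the character $\mu$ are unramified, and $\psi$ has conductor $\o_F$.

\begin{lemma}\label{L:example}
Assume that the data are unramified, $E$ is a field, $q\geq5$, and $W$ is an anisotropic plane. Then $G$ has a distinguished character for which (\ref{E:main}) holds.
\end{lemma}

\begin{proof}
The group $G$ preserves the maximal integral lattice $\Lambda$ of $W$. It maps onto the unitary group $C$ of the line $\Lambda^\vee/\Lambda$, which is cyclic of order $q+1$. In the lattice model, $G$ acts through $C$ on the $\Lambda$-fixed vectors. They form a Weil representation of $C$, which is a sum of $q$ distinct characters. As $q\geq5$, one of these is $\beta^{-2}$ with $\beta\neq1$. The inflation $\pi$ of $\beta$ is distinguished, and $\sgn(\pi)=1$ since $\pi$ has dimension one.

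The character $\xi=\det M_\pi$ is $x\mapsto\beta(x/\bar x)$. It has conductor one and is trivial on $F^\times$. By \cite[Theorem 3]{FQ},
\[
\epsilon(\xi\mu)=-\varepsilon(1/2,\xi,\psi_E)=-\xi(\delta)=-\zeta_\pi(-1).
\]
Since $e(G)=-1$, the right-hand side of (\ref{E:main}) is $1$.
\end{proof}

\section{Twisted orbital integrals}\label{S:orbital}

\subsection{Preliminaries}\label{SS:classes}
In this subsection $F$ is any field of characteristic zero and $E$ a quadratic \'etale algebra. Let $G^\natural$ be the set of conjugate linear maps $\gamma:W\to W$ with $\<\gamma x,\gamma y\>=\<y,x\>$. It is a coset $Gc$, where $c$ is conjugation of the coordinates in an orthogonal basis. The group $G$ acts on $G^\natural$ by conjugation.

Call $\gamma\in G^\natural$ \emph{regular} if $g=\gamma^2$ has distinct eigenvalues. We have $\det g=1$. So, for $m=\lfloor n/2\rfloor$, the characteristic polynomial of $g$ is $(x-1)^{n-2m}Q_\gamma(x)$, where $Q_\gamma\in F[x]$ is a separable monic reciprocal polynomial of degree $2m$. Put
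\[
L=F[x]/(Q_\gamma),\qquad A=L\otimes_FE,
\]
and write $g$ also for the image of $x$ in $L$. Let $\iota$ be the involution of $L$ which inverts $g$, $L^+$ its fixed algebra, and $L^1$ the kernel of ${\rm N}_{L/L^+}$. For $y\in A$, put $y^*=\iota(\bar y)$.

We have $W=A\oplus W_1$, where $W_1=\ker(g-1)$ has rank $n-2m$. On $A$, the form and the map $\gamma$ are given by elements $b,z\in A^\times$:
\begin{equation}\label{E:zb}
\<x,y\>=\tr_{A/E}(bxy^*),\quad \gamma x=z\bar x,\qquad b^*=-b,\quad z\bar z=g,\quad bzz^*=-\bar b.
\end{equation}
For odd $n$, we may take $W_1=E$ with $\<x,y\>=\delta_1x\bar y$ and $\gamma x=\bar x$, where $\delta_1$ has trace zero.

By Hilbert's Theorem 90, any two solutions of $z\bar z=g$ differ by a change of generator of $A$. By the same theorem, each solution admits an element $b$, which is unique up to $(L^+)^\times$. We conclude:
\begin{itemize}
\item A pair $(W,\gamma)$ with a given polynomial exists if and only if $g\in{\rm N}_{A/L}(A^\times)$.
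\item The isomorphism classes of such pairs form a torsor under $(L^+)^\times/{\rm N}(L^\times)$ if $n$ is even, and under $(L^+)^\times/{\rm N}(L^\times)\times F^\times/F^{\times2}$ if $n$ is odd. The action multiplies $b$ and $\delta_1$.
\item The centralizer $T$ of $\gamma$ in $G$ is $L^1$ if $n$ is even, and $L^1\times\{\pm1\}$ if $n$ is odd.
\end{itemize}

\subsection{Non-vanishing of orbital integrals}
Let $F$ be non-archimedean again, with $E$ possibly split. We identify $C_c^\infty(G^\natural)$ with $C_c^\infty(G)$ by $x\mapsto xc$. For regular $\gamma$, let $[\Phi]$ be the image of $\Phi\in\omega$ in the coinvariants $\omega_T$, and put
\[
O(\gamma,f,\Phi)=\int_{T\backslash G}f(x^{-1}\gamma x)\,[\omega(x)\Phi]\,dx\in\omega_T.
\]
The integrand has compact support, as the orbit of $\gamma$ is closed. We say that $f$ \emph{detects} $\gamma$ if $O(\gamma,f,\Phi)\neq0$ for some $\Phi$.

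\begin{lemma}\label{L:open}
If $f$ detects $\gamma$, then every monic reciprocal polynomial close to $Q_\gamma$ equals $Q_{\gamma'}$ for some $\gamma'$ detected by $f$.
\end{lemma}

\begin{proof}
For $t\in L^1$ close to $1$, the element $t\gamma$ is regular with centralizer $T$. The integrands defining $O(t\gamma,f,\Phi)$ are supported in a fixed compact set, so this integral is constant near $t=1$. Since $(t\gamma)^2=t^2g$, the map $t\mapsto Q_{t\gamma}$ is a local diffeomorphism.
\end{proof}

\begin{lemma}\label{L:cuspidal}
Let $\pi$ be distinguished and supercuspidal, and assume that it stays irreducible on $G^0=\{x\in G:\det x\in\o_E^\times\}$. Then some matrix coefficient of $\pi^\vee$, restricted to $G^0$ and extended by zero, detects a regular element.
\end{lemma}

Note that $G^0=G$ if $E$ is a field.

\begin{proof}
Let $\mathcal C$ be the space spanned by these functions, with $G^0$ acting by $(x\cdot f)(\gamma)=f(x^{-1}\gamma x)$. Conjugation by $c$ takes $\pi^\vee$ to $\pi$ by \cite[Chapitre 4]{MVW}. Hence $\mathcal C\simeq\pi\otimes\pi$.

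Since $\pi$ is an isometric direct summand of $C_c^\infty(G^0)$, the module $\mathcal C\otimes\omega$ is an isometric direct summand of $C_c^\infty(G^0,\pi\otimes\omega)$, on which $G^0$ acts by translation. In the latter module, the class of $\Psi$ in the coinvariants is $\int\Psi$, and $\int(x\cdot\Psi,\Psi)\,dx=\|\int\Psi\|^2$. As $\pi$ is distinguished, there are therefore $f,f'\in\mathcal C$ and $\Phi,\Phi'\in\omega$ with
\begin{equation}\label{E:double}
\int_G\int_{G^\natural}f(x^{-1}\gamma x)\overline{f'(\gamma)}\,(\omega(x)\Phi,\Phi')\,d\gamma\,dx\neq0.
\end{equation}
Here the integrand vanishes for $x\notin G^0$.

The representation of $G\times G$ on $L^2(G)$ is tempered, so $\int|f(x^{-1}\gamma x)f'(\gamma)|\,d\gamma\ll\Xi(x)^2$ by \cite{CHH}, where $\Xi$ is the Harish-Chandra function. By (\ref{E:mixed}) and its split analogue, $|(\omega(x)\Phi,\Phi')|\ll\|x\|^{-\alpha}$ for some $\alpha>0$. So (\ref{E:double}) converges absolutely, and the integral over $G$ is non-zero for some regular $\gamma$. Up to the factor $\overline{f'(\gamma)}$, that integral is the value at $O(\gamma,f,\Phi)$ of the functional $\int_T(\omega(t)\,\cdot\,,\Phi')\,dt$ on $\omega_T$.
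\end{proof}

\begin{lemma}\label{L:free}
Let $\gamma$ be regular. Assume one of the following conditions:
\begin{itemize}
\item[(a)] $E$ is split.
\item[(b)] $E$ is a field of odd residual characteristic, $L^1$ is not compact, and $g$ is the square of a unit in $L^1$.
\end{itemize}
Then $\omega_T\neq0$. For each $\Phi$ there is a function $f$, supported arbitrarily close to $\gamma$, with $O(\gamma,f,\Phi)=[\Phi]$. In case {\rm(b)} we can require that $\pi(f)=0$ for all supercuspidal $\pi$.
\end{lemma}

\begin{proof}
The group $T$ preserves a Lagrangian $F$-subspace of $W$ isomorphic to $L\oplus F^{n-2m}$. In case (a) it is cut out by an idempotent of $E$. In case (b) it is the fixed space of the involution $t^{-1}\gamma$, where $t^2=g$. In the corresponding Schr\"odinger model $T$ acts by substitution, up to a character, and it has a closed free orbit. Hence $\omega_T\neq0$.

The orbit map $T\backslash G\to G^\natural$ is a closed immersion. So in case (a) we may take a multiple of the characteristic function of a small neighborhood of $\gamma$.

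In case (b), some factor of $L$ is not preserved by $\iota$. It defines a $\gamma$-stable decomposition $W=X\oplus W_0\oplus X^*$ with $X\neq0$ isotropic. Let $Y$ act by $1,0,-1$ on the three summands. Since $g$ is a unit, $\gamma$ preserves a self-dual lattice sequence compatible with this decomposition. Let $(J_r)$ be the associated filtration subgroups of $G$, normalized by the valuation of $F$. For a large integer $r$, the formula
\[
\chi(j)=\psi\bigl(\varpi_F^{-r}\tr_{W/F}(Y(j-1))\bigr)
\]
defines a $\gamma$-invariant character of $J_{r'}$ for each $r'>r/2$. Let $f$ be supported on $J_r\gamma$, with $f(j\gamma)=\chi(j)$.

There is a constant $C$ such that, for all large $r$, the relation $x^{-1}\gamma x\in J_r\gamma$ implies $x\in TJ_{r-C}$. For such $x$ in $J_{r-C}$ we have $f(x^{-1}\gamma x)=\chi(x^{-1})\chi(\gamma x\gamma^{-1})=1$. Thus $O(\gamma,f,\Phi)$ is a positive multiple of $[\Phi]$ as soon as $J_{r-C}$ fixes $\Phi$.

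Suppose $\pi(f)\neq0$. Then $\pi$ contains the character $\chi^{-1}$ of $J_r$, that is, the skew stratum defined by $-\varpi_F^{-r}Y$. The eigenvalues $1$ and $-1$ of $Y$ are distinct in the residue field and are exchanged by duality, so this stratum is $G$-split. By \cite[\S\,3]{Ste}, a representation containing a $G$-split skew stratum is not supercuspidal.
\end{proof}

\subsection{Unramified calculation}
Assume that the data are unramified and that $W$ has a self-dual lattice $\Lambda$. Let $f^o$ be the characteristic function of $\{\gamma\in G^\natural:\gamma\Lambda=\Lambda\}$. Let $\Phi^o$ be a unit vector of $\omega$ fixed by $\Lambda$, and hence by the stabilizer of $\Lambda$ in $G$. Then $O(\gamma,f^o,\Phi^o)$ is a combination, with positive coefficients, of the classes $[\omega(x)\Phi^o]$, where $x\Lambda$ runs over the $\gamma$-stable self-dual lattices modulo $T$.

Call $Q$ \emph{good} if it is integral with separable reduction. For good $Q$, the equations (\ref{E:zb}) have a solution in units, and we may take $\delta_1$ to be a unit. We call the resulting pairs $(W,\gamma)$ \emph{integral}. These are exactly the pairs with polynomial $Q$ for which $\gamma$ preserves a self-dual lattice. Any two of them differ by units.

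\begin{lemma}\label{L:unramified}
\begin{enumerate}
\item If $Q_\gamma$ is good and $\gamma\Lambda=\Lambda$, then $O(\gamma,f^o,\Phi^o)=[\Phi^o]\neq0$ for the standard measures.
\item Let $E$ be a field, $n\geq2$, and $q\equiv1\pmod4$ large. Then $f^o$ detects some $\gamma$ with $Q_\gamma=(x^2-rx+1)Q'$, where $Q'$ is good and $r+2$ is a uniformizer.
\item Let $E$ be a field, $n\in\{2,3\}$ and $q\geq5$. There is a pair $(W,\gamma)$ with $Q_\gamma=x^2-rx+1$ and $r-2$ a uniformizer, which is detected by $f^o$ if $n=3$. If $n=2$, there is such a pair with $W$ anisotropic, which is detected by the inverse of the character in Lemma \ref{L:example}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $\gamma$-stable self-dual lattice is stable under $\o_E[g]$. So it is the sum of $\Lambda\cap W_1$ and a fractional ideal $a\o_A$ for which $\bar a/a$ and $aa^*$ are units. As $A/L$ and $L/L^+$ are unramified, we can take $a\in L^1$. This gives the equality. Next, $T$ is the product of a compact group fixing $\Phi^o$ and a group $\Z^l$. On the latter, $(\omega(t)\Phi^o,\Phi^o)$ has the form $\prod_i\xi_i^{j_i}q_i^{-|j_i|}$ with $|\xi_i|=1$ and $q_i>1$. Its sum over $\Z^l$ is $\prod_i(1-q_i^{-2})|1-\xi_iq_i^{-1}|^{-2}\neq0$. Hence $[\Phi^o]\neq0$.

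(2) Choose $a\in\o_F$ such that $a^2+4$ is a uniformizer. On $E^2$ with the form $x_1\bar y_2-x_2\bar y_1$, let $\gamma_1$ be conjugation followed by $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. Then $\gamma_1^2$ has trace $r=a^2+2$, and $\o_E[\gamma_1^2]$ is the maximal order of a field. So $\o_E^2$ is the only $\gamma_1$-stable self-dual lattice, and the centralizer of $\gamma_1$ preserves it. Let $\gamma$ be the orthogonal sum of $\gamma_1$ and an element as in (1). The two characteristic polynomials have coprime reductions, so every stable lattice decomposes accordingly. We conclude by (1).

(3) Take $W=V\otimes_FE$, where $V$ is a quadratic space and the form is multiplied by a unit of trace zero. Let $c$ be the conjugation fixing $V$, and $\gamma=tc$ with $t\in{\rm SO}(V)$. Then $g=t^2$.

For $n=2$, let $V=F(\sqrt{\varpi_F})$ with the norm form, and $t=(1+\sqrt{\varpi_F})/(1-\sqrt{\varpi_F})$. Then $W$ is anisotropic. If $\pi$ is the character in Lemma \ref{L:example} and $\Phi\neq0$ transforms by $\pi^{-2}$, then the orbital integral of $\pi^{-1}$ is a non-zero multiple of $[\Phi]$. This class is non-zero since $T$ is compact and fixes $\Phi$.

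For $n=3$, let $V=\mathfrak{sl}_2(F)$ with its standard lattice $\Lambda_0$, and $t={\rm Ad}\left(\begin{smallmatrix}1&1\\\varpi_F&1\end{smallmatrix}\right)$. Then $T$ is compact, so $\omega_T=\omega^T$. The reduction of $t$ is regular unipotent. Hence $t\in\o_F[g]$, and $\Lambda_0=\o_F[t]v$ for some $v$. A $\gamma$-stable self-dual lattice is stable under $t$ and $c$. It is therefore $\Lambda_0'\otimes\o_E$, with $\Lambda_0'\subset V$ self-dual and $t$-stable. In the model $\mathcal S(V)$, the orbital integral is a sum of non-zero multiples of the characteristic functions of all these $\Lambda_0'$. Only $\Lambda_0$ contains $v$, so the sum is non-zero at $v$.

In both cases $t$ has a pair of eigenvalues with sum $2+4\varpi_F/(1-\varpi_F)$, so $r-2$ is a uniformizer.
\end{proof}

\section{Proof of Main Results}

\subsection{Automorphic $L$-functions}\label{SS:L}
Let $K/k$ be a quadratic extension of totally imaginary number fields, $\A=\A_k$, and $\G$ a unitary group in $n$ variables. Let $\Pi$ be a cuspidal automorphic representation of $\G(\A)$ which is supercuspidal at two split places $w_1$ and $w_2$. We use the following results.
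\begin{itemize}
\item[(A)] (\cite{Mok}, \cite{KMSW}) The representation $\Pi$ has multiplicity one and a cuspidal base change $\Sigma$. Each $M_{\Pi_v}$ is the parameter of $\Sigma_v$, and is generic.
\item[(B)] (\cite[Theorem 1.1.1]{Xue}, see also \cite{BLX}) If the period in Theorem \ref{T:2}-(1) is non-zero, then $L(1/2,\Sigma\times\Sigma\otimes\bm\mu)\neq0$.
\item[(C)] (\cite{Sha}, \cite{She}) The complete $L$-functions $L(s,\Sigma,\wedge^2\otimes\bm\mu)$ and $L(s,\Sigma,\Sym^2\otimes\bm\mu)$ are meromorphic. They satisfy the usual functional equations, with the local factors of the $L$-parameters.
\item[(D)] (\cite{Kim99}, \cite{Kim05}) If $\Sigma^\vee\not\simeq\Sigma\otimes\bm\mu|\ |^{s}$ for all $s$, then both functions are holomorphic for ${\rm Re}(s)\geq1/2$.
\end{itemize}
For (D), recall that the constant terms of the Siegel Eisenstein series on spin groups have no poles for ${\rm Re}(s)\geq0$ under this hypothesis. Moreover the normalized local intertwining operators are holomorphic and non-zero for ${\rm Re}(s)\geq1/2$.

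\subsection{Proof of Theorem \ref{T:2}}
Choose a totally imaginary number field $k$ with $k_u=F$, and a non-trivial character $\bm\psi$ of $\A/k$. Rescaling $\psi$ has the same effect on $\omega$ as rescaling the form on $W$, so we may assume $\bm\psi_u=\psi$. There are five steps:
\begin{itemize}
\item[Step 1.] Choose a reciprocal polynomial $Q$ over $k$.
\item[Step 2.] Choose the field $K$.
\item[Step 3.] Choose $\G$, $\bm\mu$ and a rational element with polynomial $Q$.
\item[Step 4.] Find $f$ and $\Phi$ with $J(f,\Phi)\neq0$.
\item[Step 5.] Extract $\Pi$ from the spectral expansion.
\end{itemize}

{\bf Step\,1.} We first fix local data and a test function $f_v$ detecting a regular element at each of the following finite places.
\begin{itemize}
\item At $u$, take the given data and the function from Lemma \ref{L:cuspidal}.
\item At two places $w_1,w_2$, take split data with $\mu_1$ unramified. Choose a supercuspidal representation $\tau$ of $\GL_n$ with no non-trivial unramified self-twist, so that it is irreducible on $G^0$. After a ramified twist, $\tau^\vee$ is not an unramified twist of $\tau$. Apply Lemma \ref{L:cuspidal} to $\tau$.
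\item At a place $v_1$, take the data of Lemma \ref{L:unramified}-(2).
\item If $m=1$, take the data of Lemma \ref{L:unramified}-(3) at a further place $v_2$.
\end{itemize}

Let $Q\in k[x]$ be a monic reciprocal polynomial of degree $2m$, and write the roots of $Q(y^2)$ as $\pm y_i^{\pm1}$. Their Galois group $\Gamma$ lies in $(\Z/2\Z)^2\wr\mathfrak S_m$, with equality for the generic polynomial. By Hilbert irreducibility with weak approximation \cite{Eke}, we can choose $Q$ with $\Gamma=(\Z/2\Z)^2\wr\mathfrak S_m$ and as close as we like to the local polynomials just fixed. By Lemma \ref{L:open}, each of the above $f_v$ then detects an element with polynomial $Q$. The algebra $L=k[x]/(Q)$ is a field. The inertia group at $v_1$ is generated by a conjugate of $y_1\mapsto-y_1^{-1}$, and the one at $v_2$ by $y_1\mapsto y_1^{-1}$.

{\bf Step\,2.} Let $S$ be a finite set of places, not containing $v_1$ or $v_2$, which contains $u,w_1,w_2$, the archimedean and dyadic places, and all other places where $\bm\psi$ is ramified or $Q$ is not good. Let $\mathcal P$ be the set of places outside $S\cup\{v_1,v_2\}$ whose Frobenius in $\Gamma$ is trivial or, if $m\geq2$, is conjugate to $y_1\leftrightarrow y_2$ or to $y_1\mapsto y_1^{-1}$. For $v\in\mathcal P$, the group $L_v^1$ is not compact, and $g$ is the square of a unit in $L_v^1$. Fix $v_0\in\mathcal P$.

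A quadratic Hecke character which is trivial at all places in $\mathcal P\setminus\{v_0\}$ factors through $\Gamma$. If it is also unramified at $v_1$ and $v_2$, then it is trivial, because the above Frobenius classes and inertia groups generate $\Gamma$. By duality, $\A^\times$ is generated by
\[
k^\times,\qquad\A^{\times2},\qquad\prod_{v\notin S\cup\{v_0\}}\o_v^\times,\qquad k_v^\times\ \ (v\in\mathcal P\setminus\{v_0\}).
\]
Hence there is a quadratic extension $K/k$ with $K_u=E$ which is split on $S\setminus\{u\}$, ramified at $v_0$, and unramified outside $\{u\}\cup\mathcal P$.

Call a place \emph{free} if it is split or ramified in $K$ and is different from $u,w_1,w_2$. Lemma \ref{L:free} applies at every finite free place. If $v_1$ or $v_2$ splits in $K$, we discard the data chosen there. We claim that for $k\subset k'\subset L$,
\begin{equation}\label{E:dense}
k'^\times\cdot\bigoplus_{v\ {\rm free}}(k'_v)^\times\ \mbox{ is dense in }\A_{k'}^\times.
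\end{equation}
Indeed, a Hecke character of $k'$ which is trivial at the free places has finite order. Its pull-back to $Kk'$ is trivial at almost all primes of degree one over $k$, so it factors through ${\rm Gal}(Kk'/k')$. This extension is ramified above $v_0$, so the character is trivial.

{\bf Step\,3.} The element $g$ is a local norm from $LK$ at every place of $L$. This is clear above $u$ and above the split places. Above the other ramified places $g$ is a square, and above the remaining places it is a unit. So $g$ is a global norm, and \S\,\ref{SS:classes} provides a global pair $({\bf W},\gamma)$ with $Q_\gamma=Q$. It is integral almost everywhere.

By (\ref{E:dense}) for $L^+$ and $k$, we can modify $b$ and $\delta_1$ so that $({\bf W},\gamma)$ lies in the class detected by $f_v$ at the non-free places of Step 1, and is integral at all other non-free places. At the latter we put $f_v=f_v^o$. Let $\G=\U({\bf W})$.

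The product of the maximal compact subgroups of $\U(1)(k_v)$ over the non-free places embeds in $\U(1)(k)\backslash\U(1)(\A)$. So we can choose a conjugate symplectic Hecke character $\bm\mu$ with $\bm\mu_u=\mu$ which is unramified at all other non-free places. The orbital integrals at $w_1$ and $w_2$ involve only $G^0$, so they do not depend on which unramified character occurs there. By Lemma \ref{L:unramified}-(1), $f_v$ now detects $\gamma$ at every non-free place.

{\bf Step\,4.} For $f=\bigotimes_vf_v$ and $\Phi\in\bm\omega$, put
\[
J(f,\Phi)=\int_{\G(k)\backslash\G(\A)}\sum_{\gamma'\in\G^\natural(k)}f(x^{-1}\gamma'x)\,\theta(x,\Phi)\,dx.
\]
At the non-free places, fix $\Phi_v$ with $O(\gamma,f_v,\Phi_v)\neq0$. At the finite free places, fix $\Phi_v$ with $[\Phi_v]\neq0$ and take $f_v$ as in Lemma \ref{L:free}. For almost all $v$ we use $(f_v^o,\Phi_v^o)$.

By \S\,\ref{SS:classes}, only finitely many rational classes with polynomial $Q$ are integral outside a given finite set of places. We shrink the support of $f_v$ at finitely many free places, so that each such class which contributes to $J$ is conjugate to $\gamma$ at all free places. Let $\mathcal R\ni\gamma$ be a finite set of representatives for the remaining classes. For odd $n$ they have the same $\delta_1$ modulo squares, by (\ref{E:dense}). So they are obtained from $\gamma$ by replacing $b$ with $\beta b$, for distinct classes $\beta\in(L^+)^\times/{\rm N}(L^\times)$.

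For $\gamma'\in\mathcal R$ and $v$ free, write $\gamma'=x_v\gamma x_v^{-1}$, with $x_v$ integral for almost all $v$. Given $\Phi_\infty$, put
\[
\Psi_{\gamma'}=\bigotimes_{v\ {\rm not\ free}}O(\gamma',f_v,\Phi_v)\otimes\bigotimes_{v\ {\rm free}}\omega(x_v)\Phi_v,\qquad
p_{\gamma'}(\Psi)=\int_{T(k)\backslash T(\A)}\theta(t,\Psi)\,dt,
\]
where $T$ is the centralizer of $\gamma'$. The domain of integration is compact, since $L$ is a field. We claim that the $\Phi_v$ at the free places can be chosen so that
\begin{equation}\label{E:claim}
\sum_{\gamma'\in\mathcal R}p_{\gamma'}(\Psi_{\gamma'})\neq0.
\end{equation}

The space $Y=LK$ with the form $\tr_{LK/L}(bxy^*)$ is a skew-Hermitian plane for $L/L^+$. Let $H={\rm R}_{L^+/k}\U(Y)$ if $n$ is even. If $n$ is odd, let $H$ be the product of this group and ${\rm Sp}({\bf W}_1)=\SL_2$, whose adelic points we replace by their double cover. For $\gamma'$ with invariant $\beta$, the groups $H$ and $T$ act on ${\bf W}$ as the dual pair $(\U(Y),\U(\<\beta\>))$, together with $(\SL_2,{\rm O}(1))$ if $n$ is odd. We use one splitting character over $\U(Y)$ for all $\beta$. Then the operators $\omega(x_v)$ commute with $H(k_v)$. The function
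\[
\varphi_{\gamma'}(h)=p_{\gamma'}(h\cdot\Psi_{\gamma'}),\qquad h\in H(\A),
\]
lies in the global theta lift of an automorphic character of $T$. We use three facts about these lifts.
\begin{itemize}
\item At a finite place, the local lift $\omega_T$ is irreducible or zero. For compact factors of $T$ this is in \cite[Chapitre 3]{MVW}. A split factor gives a unitary principal series of $\GL_2$.
\item The global lift is non-zero if all local lifts are. For $\SL_2$ and for isotropic $Y$, this is seen from the Fourier coefficients. For anisotropic $Y$ it follows from the Rallis inner product formula (\cite[Theorem 1.3]{GQT}, \cite{Yam}), as the value involved is that of a Hecke $L$-function at $1$.
\item At a finite place, no irreducible representation of $\U(Y)$ is a lift from two non-isometric Hermitian lines. This follows from the conservation relation \cite{SZ15}.
\end{itemize}
By the first two facts, $\varphi_\gamma\neq0$ for a suitable $\Phi_\infty$. By the first and third facts and the Hasse norm theorem, the non-zero $\varphi_{\gamma'}$ generate pairwise non-isomorphic irreducible representations of the finite adelic group. Hence $\varphi=\sum_{\gamma'}\varphi_{\gamma'}$ is non-zero.

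By strong approximation for the derived group of $H$, and by (\ref{E:dense}) for $L$, the set $H(k)\bigoplus_{v\ {\rm free}}H(k_v)$ is dense in $H(\A)$. So $\varphi(h)\neq0$ for some $h$ supported at finitely many free places. Replace $\Phi_v$ by $h_v\cdot\Phi_v$ at these places, and at the finite ones choose $f_v$ again by Lemma \ref{L:free}, with smaller support. This gives (\ref{E:claim}).

Finally, let $f_\infty\geq0$ be concentrated near $\gamma$, with ordinary orbital integral $1$. Since $k$ is discrete in $\A$, only elements with polynomial $Q$ contribute to $J(f,\Phi)$ once the support of $f_\infty$ is small. Unfolding gives
\[
J(f,\Phi)=\sum_{\gamma'\in\mathcal R}\int_{T(\A)\backslash\G(\A)}f(x^{-1}\gamma'x)\,p_{\gamma'}(\bm\omega(x)\Phi)\,dx.
\]
As the support of $f_\infty$ shrinks, this tends to the sum (\ref{E:claim}). We thus obtain $J(f,\Phi)\neq0$.

{\bf Step\,5.} The inner sum in $J(f,\Phi)$ is $K_f(x,cxc^{-1})$. Since $f_{w_1}$ is a cusp form, the kernel $K_f$ is cuspidal. Its spectral expansion converges in the space of rapidly decreasing functions, and may be integrated term by term against $\theta$. Hence there are a cuspidal representation $\Pi$ with $\Pi(f)\neq0$ and $\varphi_1,\varphi_2\in\Pi$ such that
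\[
\int_{\G(k)\backslash\G(\A)}\varphi_1(x)\,\overline{\varphi_2(cxc^{-1})}\,\theta(x,\Phi)\,dx\neq0.
\]
The condition $\Pi(f)\neq0$ implies that $\Pi_u=\pi$, and that $\Pi_{w_1}$ and $\Pi_{w_2}$ are unramified twists of the chosen supercuspidal representations. It also implies (3), by Lemma \ref{L:free} and because a spherical representation is not supercuspidal for $n\geq2$.

The functions $x\mapsto\overline{\varphi_2(cxc^{-1})}$, for $\varphi_2\in\Pi$, form a cuspidal representation isomorphic to $\Pi$, by \cite[Chapitre 4]{MVW}. By (A) it is equal to $\Pi$. This proves (1).

The component at $w_1$ shows that (D) applies. The two $L$-functions in (2) are therefore holomorphic at $1/2$, and their product is non-zero there by (B). This proves (2). \qed

\subsection{Proof of Theorem \ref{T:1}}
By Proposition \ref{P:generic}, the second assertion follows from the first. We prove the first by induction on $n$, for all $E/F$ at once. For $n\leq1$ both sides are $1$. Let $n\geq2$. If $\pi$ is not supercuspidal, we apply Proposition \ref{P:induction} and Lemma \ref{L:mult}, noting that $e(G)$ is constant in a Witt tower. In particular, (\ref{E:main}) holds for all distinguished non-supercuspidal representations with generic parameter.

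Let $\pi$ be supercuspidal, so that $M_\pi=M_\pi^\cusp$, and take $\Pi$ as in Theorem \ref{T:2}. By multiplicity one, the period is a product of local invariant forms. It is non-zero and symmetric, so
\[
\prod_v\sgn(\Pi_v)=1.
\]
Since $\Sigma$ and $\bm\mu$ are conjugate self-dual, the functional equation (C) relates $L(s,\Sigma,\wedge^2\otimes\bm\mu)$ to its own value at $1-s$. Its central value is finite and non-zero, so its root number is $1$. The constants $\lambda_v$ have product $1$, and so do the $\zeta_{\Pi_v}(-1)$ and the signs $e(\G(k_v))$ (see \cite{Kot}). Therefore
\[
\prod_ve(\G(k_v))\,\zeta_{\Pi_v}(-1)^{n-1}\epsilon(\wedge^2M_{\Pi_v}\otimes\bm\mu_v)=1.
\]
At each $v\neq u$ the factors of these two products agree. For split $v$ this is Lemma \ref{L:split}. For non-split $v$ it follows from Theorem \ref{T:2}-(3), together with (A), the preceding paragraph, and Lemma \ref{L:example}. Hence the factors at $u$ agree. \qed

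\subsection{Proof of Corollary \ref{C:1}}
The existence and uniqueness of $\pi$ are given by (GP). For odd $n$ the group $G$ is quasi-split, and the assertion is (\ref{E:main}). Let $n$ be even and $N=M\otimes M\otimes\mu$. Then $e(G)=\chi_M(M)=\varepsilon(1/2,N,\psi_0)$. Since $4$ divides $n^2$, we have $\lambda^{\dim N}=1$, and $\det N$ is trivial on the elements of trace zero. So
\[
e(G)=\epsilon(N)=\epsilon(\Sym^2M\otimes\mu)\,\epsilon(\wedge^2M\otimes\mu).
\]
Substituting this in (\ref{E:main}) gives the result. \qed

\end{document}
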